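\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,bm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\a{\alpha}
\def\b{\beta}
\def\O{\Omega}
\def\RR{\mathbb R}
\def\Sym{\mathbb S^3}
\def\L{\mathcal L}
\def\H{\mathcal H}
\def\M{\mathcal M}
\def\D{\mathcal D}
\def\A{\mathcal A}
\def\ba{\bm a}\def\bb{\bm b}\def\be{\bm e}\def\bff{\bm f}
\def\bh{\bm h}\def\bn{\bm n}\def\bu{\bm u}\def\bv{\bm v}\def\bz{\bm z}
\def\bA{\bm A}\def\bC{\bm C}\def\bE{\bm E}\def\bI{\bm I}\def\bP{\bm P}
\def\bXi{\bm\Xi}\def\bTh{\bm\Theta}\def\bpsi{\bm\psi}
\def\bsig{\bm\sigma}\def\btau{\bm\tau}\def\bkap{\bm\kappa}
\def\wto{\overset{\star}{\rightharpoonup}}
\DeclareMathOperator{\tr}{tr}
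\DeclareMathOperator{\Div}{\mathbf{div}}

\begin{document}

\title[A short proof of the limit theorem for stratified elastic media]
{A short proof of the limit theorem for stratified elastic media in the space of functions with bounded deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a layered elastic body whose shear modulus and its inverse converge weakly* to Radon measures without common atoms. We give a short proof of the theorem of Bellieud and Cooper that identifies the limit problem. No test fields adapted to the layers are constructed. Instead, one lemma on functions of one variable is applied first to the displacement and then, with the two measures exchanged, to the traction. The argument also covers anisotropic elasticity.
\end{abstract}

\maketitle

\section{Introduction}

Consider a clamped elastic cylinder $\O=(0,L)\times\O'$ made of layers orthogonal to its axis. Under a load $\bff$, its displacement $\bu_\e$ solves
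$$
-\Div\bsig_\e=\bff,\qquad \bsig_\e=\mu_\e(x_1)\,\bC\be(\bu_\e),
$$
where $\bC$ is a fixed elasticity tensor and $\e$ indexes the arrangement of the layers. Two things have to be found as $\e\to0$:
\begin{enumerate}[(a)]
\item a space containing the limit points of $(\bu_\e)$;
\item a well-posed problem in that space which all of them solve.
\end{enumerate}

When $\mu_\e$ and $\mu_\e^{-1}$ are uniformly bounded, the answer is given by the classical lamination formulas, see \cite{Mc,MT,GM}. When they are bounded only in $L^1(0,L)$, their limits are measures $m$ and $\nu$. An atom of $m$ describes a stiff layer, which carries a membrane energy. An atom of $\nu$ describes a soft layer, across which the displacement may jump. Scalar problems of this kind were treated by Bouchitt\'e and Picard \cite{BP} and by Gustafsson, Heron and Mossino \cite{GHM}. For isotropic elasticity, Bellieud and Cooper \cite{BC} obtained the following result, which is stated in full in Section \ref{secresults}.

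\begin{theorem*}
If $m$ and $\nu$ have no common atom and do not charge $\{0,L\}$, then $\bu_\e$ converges weakly* in $BD(\O)$ to the unique solution of an explicit coercive problem in a Hilbert space $BD_0^{\nu,m}(\O)$.
\end{theorem*}

In \cite{BC}, task (b) is carried out by Tartar's energy method. An element of the limit space is mollified along the layers and rebuilt, for each $\e$, on a fine partition of $(0,L)$. Remainder estimates and a diagonal argument then produce test fields that converge strongly with respect to varying measures. Coercivity is deduced from the same construction.

The purpose of this article is to remove that construction. We test the equation only with smooth fields independent of $\e$. For $\bpsi\in\D(\O';\RR^3)$, consider
$$
w_\e(x_1)=\int_{\O'}\bu_\e\cdot\bpsi\,dx',\qquad
p_\e(x_1)=\int_{\O'}\bsig_\e\be_1\cdot\bpsi\,dx'.
$$
The elastic energy controls $\int\mu_\e|\dot w_\e|^2$ and, through the equation, $\int\mu_\e^{-1}|\dot p_\e|^2$. The hypotheses do not change when $\mu_\e$ is replaced by $\mu_\e^{-1}$. Hence the lemma that gives the limit of $\mu_\e w_\e$, which is needed for (a) in any case, also gives the limit of $\mu_\e^{-1}p_\e$. One integration by parts in $x_1$ then yields the limit equation for test fields of the form $w(x_1)\bpsi(x')$. We show that these span a dense subspace of the limit space.

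Several ingredients come from earlier work. Lemma \ref{lem1d} is a variant of \cite[Lemma 3.1]{BP}. Its application to the displacement, the splitting of the energy in \eqref{alg} and the use of partial mollification are taken from \cite{BC}. Exploiting the regularity of the traction across the layers is the classical idea behind the lamination formulas \cite{MT}; the traction is the analogue of the quasi-derivative in Sturm--Liouville theory with measure coefficients \cite{ET}. What we add to \cite{BC} is the second application of the lemma and the density of the products. Everything is proved below, apart from standard facts on measures and Sobolev spaces and the compactness and trace theorems in $BD$, which are recalled in Section \ref{secnot}.

Finally, isotropy plays no part in the proof. The theorem therefore holds for every symmetric positive definite tensor $\bC$, see Remark \ref{remaniso}.

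\section{Notations}\label{secnot}

Throughout, $\O'\subset\RR^2$ is a bounded Lipschitz domain, $\O=(0,L)\times\O'$, $x=(x_1,x')$ and $\Sigma_t=\{t\}\times\O'$. The indices $\a,\b$ range over $\{2,3\}$, and $C$ is a constant independent of $\e$. We write $(\be_i)$ for the canonical basis of $\RR^3$, $\Sym$ for the symmetric $3\times3$ matrices, and $\ba\odot\bb=\frac12(\ba\otimes\bb+\bb\otimes\ba)$. This product vanishes only if one factor does. The matrix $\bXi'$ is obtained from $\bXi\in\Sym$ by setting its first row and column to zero. The symmetric gradient of $\bv$ is $\be(\bv)$, or $\bE\bv$ when it is a measure, and $\be_{x'}(\bv)=\be(\bv)'$ involves only the derivatives $\partial_\b v_\a$.

Functions and measures on $\O$ are extended by zero, and functions of $x_1$ or of $x'$ alone are also regarded as functions of $x$. We put $F(t)=F(t,\cdot)$ and denote the derivative in $t$ by a dot. The bracket $\langle F,G\rangle$ is the integral over $\O'$ of the inner product of $F$ and $G$, so it is a function of $x_1$. For a measure $\omega$ on $[0,L]$, the norm of $L^2_{\omega\otimes\L^2}(\O)$ is written $\|\cdot\|_\omega$, and $\A_\omega$ is the set of atoms of $\omega$. The precise representative $\bv^\star(x)$, $x\in\O$, is the limit as $r\to0$ of the mean of $\bv$ over $B_r(x)$ if this limit exists, and $0$ otherwise.

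The space $BD(U)$ consists of the fields $\bv\in L^1(U;\RR^3)$ for which $\bE\bv$ is a finite measure on $U$, with the norm $\|\bv\|_{L^1}+|\bE\bv|(U)$. Weak* convergence in $BD(U)$ means convergence in $L^1$ together with weak* convergence of the symmetric gradients. We use two classical theorems.

\smallskip\noindent
\emph{Compactness} \cite[Chapter II, Theorem 2.4]{Te}. If $U$ is a ball, the embedding of $BD(U)$ in $L^1(U;\RR^3)$ is compact.

\smallskip\noindent
\emph{Traces} \cite[Section 3]{Ba}. If $U$ is a bounded Lipschitz domain with outer normal $\bn$, there is a continuous linear map $\gamma:BD(U)\to L^1(\partial U;\RR^3)$ such that
\begin{gather}
\int_U\bv\odot\nabla\phi\,dx+\int_U\phi\,d\bE\bv=\int_{\partial U}\phi\,\gamma\bv\odot\bn\,d\H^2
\qquad\forall\phi\in C^1(\RR^3),\label{green}\\
\lim_{r\to0}r^{-3}\int_{U\cap B_r(x)}|\bv(y)-\gamma\bv(x)|\,dy=0
\qquad\text{for $\H^2$-a.e. }x\in\partial U.\label{leb}
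\end{gather}
For $\bv\in BD(\O)$ and $t\in(0,L)$, let $\bv^-$ and $\bv^+$ be the traces on $\Sigma_t$ taken from $(0,t)\times\O'$ and from $(t,L)\times\O'$. By \eqref{leb},
\begin{equation}\label{star}
\bv^\star=\tfrac12(\bv^-+\bv^+)\qquad\H^2\text{-a.e. on }\Sigma_t.
\end{equation}
We also need Korn's first inequality in the plane:
\begin{equation}\label{korn}
\sum_{\a,\b}\int_{\O'}|\partial_\b z_\a|^2\,dx'\le2\int_{\O'}|\be_{x'}(\bz)|^2\,dx'
\qquad\text{if }z_2,z_3\in H^1_0(\O').
\end{equation}

\section{Setting of the problem and results}\label{secresults}

Let $l\ge0$ and $\bC\bXi:=l(\tr\bXi)\bI+2\bXi$. Let $\mu_\e>0$ satisfy $\mu_\e,\mu_\e^{-1}\in L^\infty(0,L)$, and let $\bff\in L^\infty(\O;\RR^3)$. The medium with Lam\'e coefficients $l\mu_\e$ and $\mu_\e$ is governed by
\begin{equation}\label{Pe}
-\Div\bsig_\e=\bff\ \text{ in }\O,\qquad
\bsig_\e=\mu_\e(x_1)\bC\be(\bu_\e),\qquad \bu_\e\in H^1_0(\O;\RR^3).
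\end{equation}
We assume that $\mu_\e$ and $\mu_\e^{-1}$ are bounded in $L^1(0,L)$ and that
\begin{gather}
m_\e:=\mu_\e\L^1\wto m,\qquad \nu_\e:=\mu_\e^{-1}\L^1\wto\nu\qquad\text{in }\M([0,L]),\label{H1}\\
\A_m\cap\A_\nu=\emptyset,\qquad 0,L\notin\A_m\cup\A_\nu.\label{H2}
\end{gather}
In particular $m(\A_\nu)=0$ and, by Fubini's theorem,
\begin{equation}\label{diag}
(\nu\otimes m)(\{(s,t):s=t\})=0.
\end{equation}

Let $W$ be the space of fields $\bv\in BD(\O)$ with zero trace on $\partial\O$ such that $\bE\bv=(\bE^\nu\bv)\,\nu\otimes\L^2$ for some density $\bE^\nu\bv\in L^2_{\nu\otimes\L^2}(\O;\Sym)$. The limit space and its norm are
\begin{equation}\label{defV}
\begin{aligned}
&BD_0^{\nu,m}(\O):=\{\bv\in W:\ v_2^\star,v_3^\star\in L^2_m(0,L;H^1_0(\O'))\},\\
&\|\bv\|:=\|\bE^\nu\bv\|_\nu+\|\be_{x'}(\bv^\star)\|_m.
\end{aligned}
\end{equation}
On this space we consider the symmetric bilinear form
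\begin{equation}\label{defa}
a(\bu,\bv):=\int_\O\ba^\bot\bE^\nu\bu:\bE^\nu\bv\,d\nu\otimes\L^2
+\int_\O\ba^\Vert\be_{x'}(\bu^\star):\be_{x'}(\bv^\star)\,dm\otimes\L^2,
\end{equation}
where, with $s=l\tr\bXi+2\Xi_{11}$,
$$
\ba^\bot\bXi:=\begin{pmatrix}s&2\Xi_{12}&2\Xi_{13}\\2\Xi_{12}&\frac{l}{l+2}s&0\\2\Xi_{13}&0&\frac{l}{l+2}s\end{pmatrix},
\qquad
\ba^\Vert\bXi:=\tfrac{2l}{l+2}(\tr\bXi')\bI'+2\bXi'.
$$

\begin{theorem}[{\cite[Theorem 1]{BC}}]\label{th}
The space $BD_0^{\nu,m}(\O)$ is a Hilbert space. If \eqref{H1} and \eqref{H2} hold, then $a$ is continuous and coercive on it, and $\bu_\e$ converges weakly* in $BD(\O)$ to the unique solution of
\begin{equation}\label{Peff}
\bu\in BD_0^{\nu,m}(\O),\qquad a(\bu,\bv)=\int_\O\bff\cdot\bv\,dx\quad\forall\bv\in BD_0^{\nu,m}(\O).
\end{equation}
\end{theorem}

The Hilbert structure meant here is that of the equivalent norm $(\|\bE^\nu\bv\|_\nu^2+\|\be_{x'}(\bv^\star)\|_m^2)^{1/2}$.

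We record the properties of the tensors that will be used. Set
\begin{equation}\label{deftau}
\btau(\bXi):=(\bC\bXi)\be_1,\qquad\bkap(\bXi):=\bA^{-1}\btau(\bXi),
\end{equation}
with $\bA=\operatorname{diag}(l+2,1,1)$. Explicitly, $\btau(\bXi)=(s,2\Xi_{12},2\Xi_{13})$ and $\bkap(\bXi)=(\Xi_{11}+\frac{l}{l+2}\tr\bXi',2\Xi_{12},2\Xi_{13})$. Comparing entries, we find
\begin{equation}\label{alg}
\begin{gathered}
\bC\bXi:\bTh=\ba^\bot\bXi:\bTh+\ba^\Vert\bXi':\bTh',\\
\ba^\bot\bXi:\bTh=\btau(\bXi)\cdot\bkap(\bTh),\qquad\bkap(\bb\odot\be_1)=\bb,
\end{gathered}
\end{equation}
and, with $c_0=2$,
\begin{equation}\label{pos}
\bC\bXi:\bXi\ge c_0|\bXi|^2,\qquad\ba^\Vert\bXi':\bXi'\ge c_0|\bXi'|^2,\qquad\ba^\bot\bXi:\bXi\ge0.
\end{equation}

\begin{remark}\label{remaniso}
Let $\bC$ be any symmetric positive definite operator on $\Sym$, with least eigenvalue $c_0$. Define a symmetric positive definite matrix by $\bA\bb:=(\bC(\bb\odot\be_1))\be_1$, and keep \eqref{deftau}. Then $\bP\bXi:=\bkap(\bXi)\odot\be_1$ is the orthogonal projection onto $\{\bXi:\bXi'=0\}$ for the inner product $\bC\bXi:\bTh$. Consequently $\ba^\bot:=\bC\bP$ and $\ba^\Vert:=\bC-\bC\bP$ are symmetric and satisfy \eqref{alg} and \eqref{pos}. Nothing else about the tensors enters the proof, so Theorem \ref{th} holds for anisotropic media with these definitions.
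\end{remark}

\section{Technical preliminaries and a priori estimates}\label{secapriori}

This section settles task (a). Its main statement is the following.

\begin{proposition}\label{propapriori}
The solutions of \eqref{Pe} satisfy
\begin{equation}\label{energy}
\int_\O\mu_\e|\be(\bu_\e)|^2\,dx\le C.
\end{equation}
Every sequence $\e\to0$ has a subsequence along which $\bu_\e$ converges weakly* in $BD(\O)$ to some $\bu\in BD_0^{\nu,m}(\O)$ and, in $\M(\overline\O;\Sym)$,
\begin{equation}\label{cvu}
\be(\bu_\e)\,\L^3\wto(\bE^\nu\bu)\,\nu\otimes\L^2,\qquad
\be_{x'}(\bu_\e)\,m_\e\otimes\L^2\wto\be_{x'}(\bu^\star)\,m\otimes\L^2.
\end{equation}
\end{proposition}

We need three lemmas. The first is well known, see \cite[Theorem 4.4.2]{Hu}.

\begin{lemma}\label{lemweak}
Let $\omega_\e\wto\omega$ be a sequence of positive measures on a compact subset of $\RR^N$, and suppose that $M:=\limsup\int g_\e^2\,d\omega_\e<\infty$. Then, along a subsequence, $g_\e\omega_\e\wto g\omega$ for some $g$ with $\int g^2\,d\omega\le M$.
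\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, the measures $g_\e\omega_\e$ are bounded, and any limit point $\zeta$ satisfies $|\int\phi\,d\zeta|^2\le M\int\phi^2\,d\omega$ for all continuous $\phi$. The Riesz theorem in $L^2_\omega$ provides $g$.
\end{proof}

Since $\mu_\e\nu_\e=\L^1$ and $\mu_\e^2\nu_\e=m_\e$, the choice $\omega_\e=\nu_\e$, $g_\e=\mu_\e$ shows that $\L^1$ has a density $\theta\in L^2_\nu$ with respect to $\nu$. The choice $g_\e=\phi\mu_\e$ then gives $\int\phi^2\theta^2d\nu\le\int\phi^2dm$ for all continuous $\phi$. Thus, on $[0,L]$,
\begin{equation}\label{theta}
\L^1=\theta\nu,\qquad\theta^2\nu\le m.
\end{equation}
In particular $\L^1\ll\nu$ and $\L^1\ll m$, and every Borel function $F$ on $\O$ satisfies
\begin{equation}\label{thetaF}
\|F\|_{L^1(\O)}\le C\|\theta F\|_\nu\le C\|F\|_m.
\end{equation}

The second lemma is the one that will be used twice.

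\begin{lemma}\label{lem1d}
Let $w_\e\in H^1(0,L)$ satisfy $\int_0^L(|w_\e|+\mu_\e\dot w_\e^2)\,dt\le C$. Then there are $c\in\RR$ and $g\in L^2_\nu$ such that, along a subsequence,
$$
w_\e(0)\to c,\qquad\dot w_\e\L^1\wto g\nu,\qquad w_\e m_\e\wto wm,\qquad w_\e\L^1\wto w\L^1,
$$
where $w(t):=c+\int_{(0,t)}g\,d\nu$. The same is true with $(\mu_\e,\nu,m_\e,m)$ replaced by $(\mu_\e^{-1},m,\nu_\e,\nu)$.
\end{lemma}

\begin{proof}
Put $g_\e=\mu_\e\dot w_\e$, so that $g_\e\nu_\e=\dot w_\e\L^1$ and $\int g_\e^2\,d\nu_\e\le C$. Then $(w_\e)$ is bounded in $W^{1,1}(0,L)$, so $w_\e(0)$ is bounded. With Lemma \ref{lemweak}, this gives the first two convergences. For $\phi\in C([0,L])$,
$$
\int\phi w_\e\,dm_\e=w_\e(0)\int\phi\,dm_\e+\iint\mathbf 1_{\{s<t\}}\,\phi(t)g_\e(s)\,d\nu_\e(s)\,dm_\e(t).
$$
Replace the indicator by a continuous function with values in $[0,1]$ that agrees with it outside the closed strip $S_\delta=\{|s-t|\le\delta\}$. The modified integral passes to the limit, because $(g_\e\nu_\e)\otimes m_\e\wto(g\nu)\otimes m$. By the Cauchy--Schwarz inequality, the modification changes the double integral by at most $C(\nu_\e\otimes m_\e)(S_\delta)^{1/2}$, and its analogue for $g,\nu,m$ by at most $C(\nu\otimes m)(S_\delta)^{1/2}$. Now
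$$
\limsup_{\e\to0}(\nu_\e\otimes m_\e)(S_\delta)\le(\nu\otimes m)(S_\delta),
$$
and the right-hand side tends to $0$ with $\delta$ by \eqref{diag}. Hence $w_\e m_\e\wto wm$. The same argument applies with $\L^1$ in place of both $m_\e$ and $m$. The last assertion follows from the symmetry of \eqref{H1} and \eqref{H2}.
\end{proof}

We turn to the space $W$. Let $\bv\in L^1(\O;\RR^3)$ and $\bXi\in L^2_{\nu\otimes\L^2}(\O;\Sym)$, both extended by zero. Green's formula \eqref{green} shows that
\begin{equation}\label{critW}
\bv\in W\ \text{ and }\ \bE^\nu\bv=\bXi
\quad\Longleftrightarrow\quad
\bE\bv=\bXi\,\nu\otimes\L^2\ \text{ in }\D'(\RR^3).
\end{equation}
Likewise, any $\bv\in BD(\O)$ with zero trace satisfies $\partial_iv_i=E_{ii}\bv$ in all of $\RR^3$. Integrating in $x_i$ after a mollification, we get
\begin{equation}\label{poinc}
\|\bv\|_{L^1(\O)}\le C|\bE\bv|(\O).
\end{equation}

\begin{lemma}\label{lemslice}
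Let $\bv\in W$ and $t\in(0,L)\setminus\A_\nu$. Then $\H^2$-a.e. point of $\Sigma_t$ is a Lebesgue point of $\bv$ and, for all $\phi\in C^1(\RR^2)$,
\begin{equation}\label{slice}
\begin{aligned}
\langle v_1^\star(t),\phi\rangle&=\int_{(0,t)}\langle E^\nu_{11}\bv,\phi\rangle\,d\nu,\\
\langle v_\a^\star(t),\phi\rangle&=2\int_{(0,t)}\langle E^\nu_{1\a}\bv,\phi\rangle\,d\nu+\int_0^t\langle v_1,\partial_\a\phi\rangle\,ds.
\end{aligned}
\end{equation}
For $t=L$, the right-hand sides vanish.
\end{lemma}

\begin{proof}
Let $U^-=(0,t)\times\O'$ and $U^+=(t,L)\times\O'$. By \eqref{leb}, the traces of $\bv$ on $\partial U^\pm$ vanish outside $\Sigma_t$. As $|\bE\bv|(\Sigma_t)=0$, the left-hand sides of \eqref{green} for $U^-$ and $U^+$ add up to the one for $\O$, which is zero. Hence $(\bv^--\bv^+)\odot\be_1=0$, so $\bv^-=\bv^+=\bv^\star$ a.e. on $\Sigma_t$, and \eqref{leb} gives the first assertion. The others are the entries $(1,1)$ and $(1,\a)$ of \eqref{green}, written with $\phi=\phi(x')$ on $U^-$ and on $\O$.
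\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{propapriori}]
\emph{Step 1: the limit lies in $W$.} Testing \eqref{Pe} with $\bu_\e$, and using \eqref{poinc} and the $L^1$ bound on $\mu_\e^{-1}$, we get
$$
\int_\O\mu_\e|\be(\bu_\e)|^2dx\le C\|\bu_\e\|_{L^1}\le C\|\be(\bu_\e)\|_{L^1}
\le C\Big(\int_\O\mu_\e|\be(\bu_\e)|^2dx\Big)^{1/2}.
$$
This proves \eqref{energy} and bounds $\bu_\e$ in $BD$ of a ball containing $\overline\O$. By \eqref{energy} and \eqref{korn}, the norms $\|\mu_\e\be(\bu_\e)\|_{\nu_\e}$ and $\|\partial_\b u_{\e\a}\|_{m_\e}$ are bounded. The compactness theorem and Lemma \ref{lemweak} give a subsequence along which $\bu_\e\to\bu$ in $L^1$ and, on $\overline\O$,
$$
\be(\bu_\e)\L^3\wto\bXi\,\nu\otimes\L^2,\qquad
\partial_\b u_{\e\a}\,m_\e\otimes\L^2\wto G_{\a\b}\,m\otimes\L^2,
$$
with $\|\bXi\|_\nu$ and $\|G_{\a\b}\|_m$ finite. By \eqref{H2}, these limits do not charge $\partial\O$. Thus \eqref{critW} shows that $\bu\in W$ and $\bE^\nu\bu=\bXi$.

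\smallskip
\emph{Step 2: identification of $G_{\a\b}$.} For $\phi\in C^\infty(\RR^2)$, set $w_\e=\langle u_{\e\a},\phi\rangle$. Then
$$
w_\e(0)=0,\qquad\dot w_\e=2\langle e_{1\a}(\bu_\e),\phi\rangle+\langle u_{\e1},\partial_\a\phi\rangle.
$$
Moreover $\|u_{\e1}(t)\|_{L^2(\O')}^2\le\nu_\e([0,L])\int_\O\mu_\e|\partial_1u_{\e1}|^2dx\le C$ for all $t$. Together with \eqref{energy}, this shows that Lemma \ref{lem1d} applies. By Step 1, it does so with $c=0$ and
$$
g\nu=2\langle E^\nu_{1\a}\bu,\phi\rangle\,\nu+\langle u_1,\partial_\a\phi\rangle\,\L^1.
$$
By \eqref{slice}, $w=\langle u_\a^\star,\phi\rangle$ outside $\A_\nu$, hence $m$-a.e. Therefore $\langle u_{\e\a},\phi\rangle m_\e\wto\langle u_\a^\star,\phi\rangle m$. Applying this to $\partial_\b\phi$, and using $\langle\partial_\b u_{\e\a},\phi\rangle=-\langle u_{\e\a},\partial_\b\phi\rangle$, we obtain
$$
\langle G_{\a\b}(t),\phi\rangle=-\langle u^\star_\a(t),\partial_\b\phi\rangle\qquad\text{for $m$-a.e. }t.
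$$
One null set serves for all polynomials $\phi$ with rational coefficients, and then by density for all $\phi$. So, for $m$-a.e. $t$, the extension by zero of $u_\a^\star(t)$ has the derivatives $G_{\a\b}(t)\in L^2(\RR^2)$ in $\D'(\RR^2)$. It thus belongs to $H^1(\RR^2)$ and, as $\O'$ is Lipschitz, $u_\a^\star(t)\in H^1_0(\O')$. We conclude that $u_\a^\star\in L^2_m(0,L;H^1_0(\O'))$ and $\partial_\b u_\a^\star=G_{\a\b}$.
\end{proof}

\section{Partial mollification and a dense subspace}\label{secdense}

Our test fields for the limit problem are the products $w\bpsi$, where
\begin{equation}\label{prod}
w(t)=\int_{(0,t)}g\,d\nu,\qquad g\in L^2_\nu,\qquad\int g\,d\nu=0,\qquad\bpsi\in\D(\O';\RR^3).
\end{equation}

\begin{proposition}\label{propdense}
The products \eqref{prod} belong to $BD_0^{\nu,m}(\O)$ and span a dense subspace of it. They satisfy
\begin{equation}\label{Eprod}
\bE^\nu(w\bpsi)=g\,\bpsi\odot\be_1+\theta w\,\be(\bpsi),\qquad
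(w\bpsi)^\star=w\bpsi\quad m\otimes\L^2\text{-a.e.}
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: primitives.} Let $X$ be the space of $\bh\in L^2_\nu(0,L;H^1_0(\O';\RR^3))$ with $\int\bh\,d\nu=0$. For $\bh\in X$, define $\bv=J\bh$ by $\bv(t)=\int_{(0,t)}\bh\,d\nu$. Then $\|\bv(t)\|_{H^1_0}\le C\|\bh\|_X$ for all $t$, and $\partial_1\bv=\bh\,\nu\otimes\L^2$ in $\D'(\RR^3)$. By \eqref{theta} and \eqref{critW}, we have $\bv\in W$ and
$$
\bE^\nu\bv=\bh\odot\be_1+\theta\sum_\a\partial_\a\bv\odot\be_\a.
$$
Substituting this in \eqref{slice} gives $\bv^\star(t)=\bv(t)$ for $t\notin\A_\nu$. Hence $J$ maps $X$ continuously into $BD_0^{\nu,m}(\O)$, and the case $\bh=g\bpsi$ gives \eqref{Eprod}. The fields $g\bpsi$ span a dense subspace of $X$. It remains to show that $J(X)$ is dense.

\smallskip
\emph{Step 2: localization.} Let $\bv\in BD_0^{\nu,m}(\O)$. The first line of \eqref{slice} bounds $v_1^\star(t)$ in $L^2(\O')$ uniformly in $t\notin\A_\nu$. Hence $\|\theta\bv^\star\|_\nu\le\|\bv^\star\|_m<\infty$. For $\chi\in\D(\RR^2)$, it follows from \eqref{critW} that $\chi\bv\in W$, with
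$$
\bE^\nu(\chi\bv)=\chi\bE^\nu\bv+\theta\bv^\star\odot\nabla\chi.
$$
Also $(\chi\bv)^\star=\chi\bv^\star$ at the Lebesgue points of $\bv$, so $\chi\bv\in BD_0^{\nu,m}(\O)$ by Lemma \ref{lemslice}.

By a partition of unity, we may therefore assume that $\bv$ vanishes for $x'$ outside a compact set $K\subset\overline{\O'}$ which lies in $\O'$ or in a single Lipschitz chart. There is then a closed disc $B$ such that
$$
K+\delta B\subset\O'\qquad\text{for all small }\delta>0.
$$
Indeed, in the first case any disc will do. In a chart where $\O'$ is $\{y_2>\varphi(y_1)\}$, take $B$ inside the cone $\{y_2>\operatorname{Lip}(\varphi)|y_1|\}$.

\smallskip
\emph{Step 3: mollification.} Choose a smooth $\rho\ge0$ with support in $B$ and integral $1$. Set $\rho_\delta(x')=\delta^{-2}\rho(x'/\delta)$ and let $*$ denote convolution in $x'$. Define
$$
h_1:=\rho_\delta*E^\nu_{11}\bv,\qquad
h_\a:=2\rho_\delta*E^\nu_{1\a}\bv-(\partial_\a\rho_\delta)*(\theta v_1^\star).
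$$
These functions are smooth in $x'$, vanish for $x'\notin K+\delta B$, and belong to $L^2_\nu(0,L;H^1_0(\O'))$. Lemma \ref{lemslice} with $\phi=\rho_\delta(x'-\cdot)$ shows that $\bh\in X$ and that $\bv^\delta:=J\bh$ satisfies $\bv^\delta(t)=\rho_\delta*\bv^\star(t)$ for $t\notin\A_\nu$. By \eqref{critW} and Step 1,
$$
\bE^\nu\bv^\delta=\rho_\delta*\bE^\nu\bv,\qquad
\be_{x'}((\bv^\delta)^\star)=\rho_\delta*\be_{x'}(\bv^\star).
$$
Convolution with $\rho_\delta$ is a contraction of $L^2(\RR^2)$ that tends strongly to the identity. Dominated convergence with respect to $\nu$ and $m$ gives $\|\bv^\delta-\bv\|\to0$.
\end{proof}

\section{Proof of Theorem \ref{th}}\label{secproof}

Let $\bu$ be a limit point given by Proposition \ref{propapriori}. We first show that it solves \eqref{Peff}, and then that this problem is well posed.

\subsection{The limit equation}

Fix $\bpsi\in\D(\O';\RR^3)$ and set
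$$
p_\e:=\langle\bsig_\e\be_1,\bpsi\rangle,\qquad
\btau_0:=\btau(\bE^\nu\bu),\qquad
\hat\bpsi:=\bkap(\be(\bpsi))\in\D(\O';\RR^3).
$$
Test \eqref{Pe} with $\eta(x_1)\bpsi(x')$, where $\eta\in\D(0,L)$. This shows that $p_\e\in H^1(0,L)$ and, in view of \eqref{alg},
\begin{equation}\label{ode}
\dot p_\e+\langle\bff,\bpsi\rangle=\langle\bsig_\e,\be(\bpsi)\rangle
=\langle\bsig_\e\be_1,\hat\bpsi\rangle+\mu_\e\langle\ba^\Vert\be_{x'}(\bu_\e),\be_{x'}(\bpsi)\rangle.
\end{equation}
By \eqref{energy} we have $\int_\O\mu_\e^{-1}|\bsig_\e|^2dx\le C$, and hence $\|\bsig_\e\|_{L^1}\le C$. Since $\bff$ is bounded, the first equality in \eqref{ode} yields
$$
\int_0^L\big(|p_\e|+\mu_\e^{-1}\dot p_\e^2\big)\,dt\le C.
$$
We may thus apply Lemma \ref{lem1d} with the two measures exchanged. Along a further subsequence, there are $c\in\RR$ and $q\in L^2_m$ such that
$$
\dot p_\e\L^1\wto qm,\qquad p_\e\nu_\e\wto p\nu,\qquad p_\e\L^1\wto p\L^1,
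\qquad\text{where }p(t)=c+\int_{(0,t)}q\,dm.
$$

Let us identify $p$ and $q$. As $p_\e\nu_\e=\langle\btau(\be(\bu_\e)),\bpsi\rangle\L^1$, the first convergence in \eqref{cvu} gives
\begin{equation}\label{p}
p=\langle\btau_0,\bpsi\rangle\qquad\nu\text{-a.e.}
\end{equation}
Since $\L^1\ll\nu$, it follows that $\langle\bsig_\e\be_1,\bpsi\rangle\L^1\wto\langle\btau_0,\bpsi\rangle\L^1$. The field $\bpsi$ was arbitrary, so the same holds for $\hat\bpsi$. Using this and the second convergence in \eqref{cvu}, we pass to the limit in \eqref{ode}:
\begin{equation}\label{q}
qm+\langle\bff,\bpsi\rangle\L^1
=\langle\btau_0,\hat\bpsi\rangle\L^1+\langle\ba^\Vert\be_{x'}(\bu^\star),\be_{x'}(\bpsi)\rangle\,m.
\end{equation}

Now let $w$ and $g$ be as in \eqref{prod}. By \eqref{Eprod} and \eqref{alg}, $\bkap(\bE^\nu(w\bpsi))=g\bpsi+\theta w\hat\bpsi$. Therefore, by \eqref{alg}, \eqref{theta}, \eqref{p} and \eqref{q},
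$$
\begin{aligned}
a(\bu,w\bpsi)&=\int\langle\btau_0,g\bpsi+\theta w\hat\bpsi\rangle\,d\nu
+\int w\,\langle\ba^\Vert\be_{x'}(\bu^\star),\be_{x'}(\bpsi)\rangle\,dm\\
&=\int pg\,d\nu+\int wq\,dm+\int_\O\bff\cdot w\bpsi\,dx.
\end{aligned}
$$
The first two terms on the last line cancel. Indeed, by Fubini's theorem and \eqref{diag},
$$
\begin{aligned}
\int pg\,d\nu+\int wq\,dm&=c\int g\,d\nu+\iint_{\{s\ne t\}}g(s)q(t)\,d\nu(s)\,dm(t)\\
&=\Big(c+\int q\,dm\Big)\int g\,d\nu=0.
\end{aligned}
$$
So the equation in \eqref{Peff} holds for all the products \eqref{prod}. The form $a$ is continuous by the Cauchy--Schwarz inequality. The load is continuous too, because \eqref{poinc} gives
\begin{equation}\label{embed}
\|\bv\|_{BD(\O)}\le C\|\bE^\nu\bv\|_\nu\qquad\forall\bv\in W.
\end{equation}
By Proposition \ref{propdense}, $\bu$ solves \eqref{Peff}.

\subsection{Completeness}

By \eqref{embed}, $\|\cdot\|$ is a norm. Let $(\bv_n)$ be a Cauchy sequence. By \eqref{embed} and \eqref{critW}, it converges strongly in $BD(\O)$ to some $\bv\in W$, and $\|\bE^\nu\bv_n-\bE^\nu\bv\|_\nu\to0$. By \eqref{korn}, $v_{n\a}^\star$ converges in $L^2_m(0,L;H^1_0(\O'))$ to some $z_\a$. Along a subsequence, $v_{n\a}^\star(t)\to z_\a(t)$ for $m$-a.e. $t$. On the other hand, \eqref{star} and the continuity of the trace give $\bv_n^\star(t)\to\bv^\star(t)$ in $L^1(\O';\RR^3)$ for every $t$. Hence $z_\a=v_\a^\star$, so $\bv\in BD_0^{\nu,m}(\O)$ and $\|\bv_n-\bv\|\to0$.

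\subsection{Coercivity and conclusion}

Let $\bv\in BD_0^{\nu,m}(\O)$. We have $\bv=\bv^\star$ a.e. and $\L^1\ll m$, and the derivatives $\partial_\b v_\a^\star$ are integrable on $\O$ by \eqref{thetaF}. Fubini's theorem thus gives $(\bE\bv)'=\be_{x'}(\bv^\star)\L^3$, that is, $(\bE^\nu\bv)'=\theta\,\be_{x'}(\bv^\star)$. Since $m\ge\theta^2\nu$, we deduce from \eqref{alg} and \eqref{pos} that
$$
\begin{aligned}
a(\bv,\bv)&\ge\int_\O\Big(\ba^\bot\bE^\nu\bv:\bE^\nu\bv+\ba^\Vert(\bE^\nu\bv)':(\bE^\nu\bv)'\Big)\,d\nu\otimes\L^2\\
&=\int_\O\bC\bE^\nu\bv:\bE^\nu\bv\,d\nu\otimes\L^2\ \ge\ c_0\|\bE^\nu\bv\|_\nu^2.
\end{aligned}
$$
By \eqref{pos} we also have $a(\bv,\bv)\ge c_0\|\be_{x'}(\bv^\star)\|_m^2$. Hence $a(\bv,\bv)\ge\frac{c_0}{4}\|\bv\|^2$.

The solution of \eqref{Peff} is therefore unique. Every sequence $\e\to0$ has a subsequence along which $\bu_\e$ converges weakly* in $BD(\O)$ to this solution, so the whole family converges to it. Theorem \ref{th} is proved.\qed

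\begin{thebibliography}{99}

\bibitem{Ba} J.-F. Babadjian, \emph{Traces of functions of bounded deformation}, Indiana Univ. Math. J. \textbf{64} (2015), 1271--1290; arXiv:1308.5497.

\bibitem{BC} M. Bellieud and S. Cooper, \emph{Asymptotic analysis of stratified elastic media in the space of functions with bounded deformation}, SIAM J. Math. Anal. \textbf{49} (2017), 4275--4317. References in the text are to the preprint arXiv:1509.07643.

\bibitem{BP} G. Bouchitt\'e and C. Picard, \emph{Singular perturbations and homogenization in stratified media}, Appl. Anal. \textbf{61} (1996), 307--341.

\bibitem{ET} J. Eckhardt and G. Teschl, \emph{Sturm--Liouville operators with measure-valued coefficients}, J. Anal. Math. \textbf{120} (2013), 151--224; arXiv:1105.3755.

\bibitem{GHM} B. Gustafsson, B. Heron and J. Mossino, \emph{$\Gamma$-convergence of stratified media with measure-valued limits}, Asymptot. Anal. \textbf{22} (2000), 261--302.

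\bibitem{GM} B. Gustafsson and J. Mossino, \emph{Compensated compactness for homogenization and reduction of dimension: the case of elastic laminates}, Asymptot. Anal. \textbf{47} (2006), 139--169.

\bibitem{Hu} J. E. Hutchinson, \emph{Second fundamental form for varifolds and the existence of surfaces minimising curvature}, Indiana Univ. Math. J. \textbf{35} (1986), 45--71.

\bibitem{Mc} W. H. McConnell, \emph{On the approximation of elliptic operators with discontinuous coefficients}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{3} (1976), 121--137.

\bibitem{MT} F. Murat and L. Tartar, \emph{H-convergence}, in Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, Boston, 1997, 21--43.

\bibitem{Te} R. Temam, \emph{Mathematical Problems in Plasticity}, Gauthier-Villars, Paris, 1985.

\end{thebibliography}

\end{document}
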